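\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ben}{\mathbb N}
\newcommand{\bez}{\mathbb Z}
\newcommand{\beq}{\mathbb Q}
\newcommand{\ber}{\mathbb R}
\newcommand{\emp}{\emptyset}
\newcommand{\fin}{\operatorname{Fin}}
\newcommand{\symdif}{\bigtriangleup}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Finite sumsets in infinite colourings of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An abelian group $G$ is coloured with countably many colours. How large a set $X$
can we be sure of finding with $X+X$ monochromatic? We show that the answer depends
only on the number of elements of order $2$ in $2G$. It is $1$ if this number is
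countable, it is exactly $2^m$ if this number is $\aleph_m$, and from $\aleph_\omega$
onwards every finite size is attained. This settles a problem of
Fern\'andez-Bret\'on, Sarmiento Rosales and Vera, and two questions of Leader and
Williams. The result is a theorem of ZFC, and we prove it for any infinite number of
colours and for $k$-fold sums. We also show that non-abelian groups behave quite
differently: there is a torsion-free group in which every countable colouring admits
an infinite $X$ with $XX$ monochromatic.
\end{abstract}

\section{Introduction}

This paper is about the gap between two known results on countable colourings of
abelian groups. The first, due to Fern\'andez-Bret\'on, Sarmiento Rosales and Vera
\cite[Proposition 7]{FSV}, concerns the direct sum of $\beth_\omega$ copies of
$\bez_4$. However this group is countably coloured, there are arbitrarily large
finite sets $X$ for which $X+X=\{x+y:x,y\in X\}$ is monochromatic. The second, due
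to Leader and Williams \cite{LW}, concerns abelian groups with no element of order
$4$. Any such group has a countable colouring for which no $X$ of size $2$ has $X+X$
monochromatic.

So elements of order $4$ are needed, and a great many of them are enough. What
happens in between? The authors of \cite{FSV} ask for a characterisation of the
abelian groups in which every colouring with a given infinite number of colours admits
a monochromatic $X+X$ with $|X|=n$, either for one specified finite $n$ or for all
finite $n$ (Question 9 there). Leader and Williams close \cite{LW} by asking for this
when $n=2$ and there are countably many colours. They also ask how many copies of
$\bez_4$ are really required, and suggest that $\beth_\omega$ might be sharp under
the Continuum Hypothesis (CH).

Our main aim is to answer all of these questions. For countable colourings, sets of
size $2^m$ can be guaranteed as soon as the group contains a direct sum of $\aleph_m$
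copies of $\bez_4$, and sets of size $2^m+1$ cannot be guaranteed until it contains a
direct sum of $\aleph_{m+1}$ copies. Thus the size of $X$ doubles with each successive
aleph. The bound previously known for sets of size $2^m$ was $\beth_m^+$ copies
\cite{FSV}, which comes from the Erd\H os--Rado theorem.

It is perhaps surprising that cardinal exponentiation plays no part in the answer.
The nearest result that we know of is due to Komj\'ath and Shelah \cite{KS}. They
colour the finite subsets of $\omega_m$ with countably many colours, and count the
ways in which one set can be the union of two distinct sets of the same colour. It is
consistent that this number can be kept down to $2^m-1$, but for $m\geq 2$ it cannot
under GCH. What frees our problem from such assumptions is a colouring in which every
finite subset of $\omega_m$ is singled out, among all sets of its colour, by
containing some $m$ particular points.

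Our other aim is to see how much depends on commutativity. The study of non-abelian
versions of these sumset problems was suggested in \cite{KLRSSV}. It turns out that
the theorem of Leader and Williams fails already for torsion-free soluble groups. And
although one can never guarantee an infinite $X$ in a countably coloured abelian group
\cite[Theorem 5]{FSV}, there are torsion-free groups in which one can.

We now give some background and fix our notation. Questions of this kind go back to
Owings \cite{O}, who asked whether every $2$-colouring of $\ben$ admits an infinite
$X$ with $X+X$ monochromatic. Hindman \cite{H} showed that this is false for three
colours, and the case of two colours was recently answered positively by Huang, Lian,
Shao, Xiao, Xu and Zhang \cite{HLSXXZ}. For finite colourings of $\ber$ and of other
rational vector spaces, see \cite{HLS,LR,KLRSSV,Z}. The problem in which both $X$ and
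the number of colours are finite is treated in \cite{FSV}.

Throughout, $\theta$ is an infinite cardinal, and a {\it $\theta$-colouring\/} of a
set is a function on that set taking at most $\theta$ values. We write $\theta^{+m}$
for the $m$th successor of $\theta$, with $\theta^{+0}=\theta$, and $\theta^{+\omega}$
for $\sup_{m<\omega}\theta^{+m}$. The set of all finite subsets of a set $S$, the
empty set included, is $\fin(S)$, and $[S]^s$ is the set of its subsets of size $s$.
We let $\ben=\{1,2,\ldots\}$.

\begin{definition} Let $G$ be an abelian group, let $X\subseteq G$, and let $k\in\ben$.
\begin{itemize}
\item[(a)] $G[k]=\{g\in G:kg=0\}$ and $kG=\{kg:g\in G\}$.
\item[(b)] $B_k(G)=G[2]\cap kG$.
\item[(c)] $\Sigma_k(X)=\{x_1+x_2+\ldots+x_k:x_1,x_2,\ldots,x_k\in X\}$.
\end{itemize}
\end{definition}

Repetitions are allowed in (c), so that $\Sigma_2(X)=X+X$. The group $B_k(G)$ is
{\it Boolean\/}, meaning that it is a vector space over $\bez_2$. Here is our main
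result.

\begin{theorem}\label{main} Let $G$ be an abelian group, let $\theta$ be an infinite
cardinal, let $k,n\in\ben\setminus\{1\}$, and let $m=\lceil\log_2 n\rceil$. The
following are equivalent.
\begin{itemize}
\item[(a)] For every $\theta$-colouring of $G$ there is some $X\in[G]^n$ with
$\Sigma_k(X)$ monochromatic.
\item[(b)] $|B_k(G)|\geq\theta^{+m}$.
\end{itemize}
\end{theorem}

In Section 2 we construct the colourings that we need for Boolean groups. In Section 3
we pass from these to arbitrary abelian groups, and so show that (a) implies (b). The
converse is proved in Section 4, where we also spell out the answers to the questions
above. Section 5 deals with non-abelian groups.

We end the introduction with an easy observation, which translates condition (b) for
$k=2$ into a statement about copies of $\bez_4$.

\begin{lemma}\label{zfour} Let $G$ be an abelian group and let $\kappa$ be an infinite
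cardinal. Then $|B_2(G)|\geq\kappa$ if and only if $G$ has a subgroup isomorphic to
$\bigoplus_{\alpha<\kappa}\bez_4$.
\end{lemma}

\begin{proof} If $H$ is such a subgroup, then $2H\subseteq B_2(G)$ and $|2H|=\kappa$.
Conversely, let $\langle b_\alpha\rangle_{\alpha<\kappa}$ be linearly independent in
$B_2(G)$, and pick $u_\alpha\in G$ with $2u_\alpha=b_\alpha$. Each $u_\alpha$ has
order $4$. Suppose that $\sum n_\alpha u_\alpha=0$, where the sum is finite and each
$n_\alpha\in\bez$. Doubling gives $\sum n_\alpha b_\alpha=0$, so each $n_\alpha$ is
even. But then $\sum(n_\alpha/2)b_\alpha=0$, so each $n_\alpha$ is a multiple of $4$.
\end{proof}

\section{Preventing large sumsets in Boolean groups}

We begin with a standard induction on the largest element of a finite set. Arguments
of this type go back at least to Kuratowski \cite{K}, and Hindman, Leader and Strauss
\cite[Lemma 2.7]{HLS} use one to step sumset colourings up from each aleph to the next.

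\begin{lemma}\label{weak} Let $m<\omega$ and let $S$ be a set with
$|S|\leq\theta^{+m}$. There are functions $\phi:\fin(S)\to\theta$ and
$K:\fin(S)\to\fin(S)$ such that
\begin{itemize}
\item[(1)] for all $F\in\fin(S)$, $K(F)\subseteq F$ and $|K(F)|\leq m$, and
\item[(2)] if $\phi(E)=\phi(F)$ and $K(E)=K(F)$, then $E=F$.
\end{itemize}
\end{lemma}

\begin{proof} If $m=0$, then $|\fin(S)|\leq\theta$. So we may take $\phi$ injective
and let $K(F)=\emp$ for every $F$.

Now assume that the lemma holds for $m$. The conclusion passes to subsets of $S$, so it
is enough to consider the case that $S$ is the ordinal $\theta^{+(m+1)}$. Each
$\alpha\in S$ has $|\alpha|\leq\theta^{+m}$, so pick $\phi_\alpha$ and $K_\alpha$ on
$\fin(\alpha)$ as guaranteed by the induction hypothesis. Let $\phi(\emp)=0$ and
$K(\emp)=\emp$. For $F\neq\emp$ let $\alpha=\max F$, and put
$$\phi(F)=\phi_\alpha(F\setminus\{\alpha\})\quad\hbox{and}\quad
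K(F)=K_\alpha(F\setminus\{\alpha\})\cup\{\alpha\}\,.$$
Then (1) holds for $m+1$. Suppose that $\phi(E)=\phi(F)$ and $K(E)=K(F)$. If this last
set is empty, then $E=F=\emp$. Otherwise its largest element $\alpha$ is the largest
element of both $E$ and $F$. In that case $\phi_\alpha$ and $K_\alpha$ both agree at
$E\setminus\{\alpha\}$ and $F\setminus\{\alpha\}$, so $E=F$.
\end{proof}

Lemma \ref{weak} is not yet enough for us, because a set $E$ of the same colour as $F$
might contain all of $K(F)$ while having a different $K(E)$. The point is that, for a
given $E$, only finitely many $F$ can cause this trouble. So it can be removed by the
following theorem of de Bruijn and Erd\H os \cite{BE}.

\begin{theorem}\label{dbe} Let $V$ be a set and let $r\in\ben$. For each $v\in V$, let
$f(v)$ be a subset of $V\setminus\{v\}$ with $|f(v)|\leq r$. Then there is a colouring
$\chi$ of $V$ with at most $2r+1$ colours such that $\chi(u)\neq\chi(v)$ whenever
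$u\in f(v)$.
\end{theorem}

\begin{theorem}\label{strong} Let $m<\omega$ and let $S$ be a set with
$|S|\leq\theta^{+m}$. There are a $\theta$-colouring $\psi$ of $\fin(S)$ and a function
$K:\fin(S)\to\fin(S)$ such that
\begin{itemize}
\item[(1)] for all $F\in\fin(S)$, $K(F)\subseteq F$ and $|K(F)|\leq m$, and
\item[(2)] if $\psi(E)=\psi(F)$ and $K(F)\subseteq E$, then $E=F$.
\end{itemize}
\end{theorem}

\begin{proof} Pick $\phi$ and $K$ as guaranteed by Lemma \ref{weak}. Given $s<\omega$
and $E\in[S]^s$, let
$$f(E)=\{F\in[S]^s:F\neq E\,,\ \phi(F)=\phi(E)\,,\hbox{ and }K(F)\subseteq E\}\,.$$
By Lemma \ref{weak}(2), $K$ is injective on $f(E)$, and it maps $f(E)$ into the power
set of $E$. Hence $|f(E)|\leq 2^s$. By Theorem \ref{dbe}, pick a finite colouring
$\chi_s$ of $[S]^s$ such that $\chi_s(F)\neq\chi_s(E)$ whenever $F\in f(E)$. Define
$$\psi(E)=\big(\phi(E),|E|,\chi_{|E|}(E)\big)\,.$$
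Since $\theta$ is infinite, $\psi$ is a $\theta$-colouring. If $\psi(E)=\psi(F)$,
$K(F)\subseteq E$, and $E\neq F$, then $E$ and $F$ have a common size $s$ and
$F\in f(E)$. So $\chi_s(F)\neq\chi_s(E)$, a contradiction.
\end{proof}

\begin{corollary}\label{boolean} Let $m<\omega$ and let $B$ be a Boolean group with
$|B|\leq\theta^{+m}$. There is a $\theta$-colouring of $B$ such that, whenever
$w\in B$, $Y\subseteq B$, and $w+Y+Y$ is monochromatic, one has $|Y|\leq 2^m$.
\end{corollary}

\begin{proof} Let $S$ be a basis of $B$, and identify $B$ with $\fin(S)$ under
symmetric difference. Pick $\psi$ and $K$ as guaranteed by Theorem \ref{strong}.

Suppose that $w+Y+Y$ is monochromatic with respect to $\psi$ and that $|Y|>2^m$. The
set $K(w)$ has at most $2^m$ subsets, so there are distinct $y,z\in Y$ with
$y\cap K(w)=z\cap K(w)$. Let $E=w\symdif y\symdif z$. Since $y\symdif z$ misses $K(w)$
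and $K(w)\subseteq w$, we have $K(w)\subseteq E$. Both $E$ and
$w=w\symdif y\symdif y$ belong to $w+Y+Y$, so $\psi(E)=\psi(w)$. Thus $E=w$, and so
$y=z$, a contradiction.
\end{proof}

\section{Preventing large sumsets in abelian groups}

Our task now is to force any $X$ with $\Sigma_k(X)$ monochromatic to lie in a single
coset of $B_k(G)$. For this we use a colouring which appears in both \cite{FSV} and
\cite{LW}.

\begin{definition} Let $T$ be an abelian group, let $\lambda$ be an ordinal, and let
$x\in\bigoplus_{\alpha<\lambda}T$. The {\it profile\/} of $x$ is the finite sequence of
its nonzero coordinates, listed in increasing order of $\alpha$.
\end{definition}

The arguments of \cite{FSV} and \cite{LW} take some care to keep coordinates of order
$4$ away from this colouring. The next lemma shows that, even when such coordinates
are present, the profile determines the members of $X$ up to elements of order $2$.

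\begin{lemma}\label{profile} Let $T$ be an abelian group, let $\lambda$ be an ordinal,
and let $a,d\in\bigoplus_{\alpha<\lambda}T$. If $a-d$, $a$, and $a+d$ have the same
profile, then $2d=0$.
\end{lemma}

\begin{proof} Suppose that $2d\neq 0$, and let $D$ be the subgroup of $T$ generated by
the coordinates of $d$. Then $D$ is a finite direct sum of cyclic groups, each infinite
or of prime power order, and $2D\neq\{0\}$. So $D$ has a subgroup $H$ for which $D/H$
is cyclic of order $q$, where $q$ is either an odd prime or $4$.

The profile of the image of $x$ in $\bigoplus_{\alpha<\lambda}T/H$ is obtained from
the profile of $x$ by deleting the terms in $H$ and reducing the others modulo $H$. So
the images of $a-d$, $a$, and $a+d$ again have the same profile. Replacing $T$ by
$T/H$, we may therefore assume that $D$ itself is cyclic of order $q$.

Case (I): $q$ is odd. Let $\alpha$ be least such that $d_\alpha\neq 0$. Our three
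elements agree at all coordinates before $\alpha$; say that $j$ of these coordinates
are nonzero. Since $2d_\alpha\neq 0$, the values $a_\alpha-d_\alpha$, $a_\alpha$, and
$a_\alpha+d_\alpha$ are distinct. At least two of them are nonzero, and each of these
must be term number $j+1$ of the common profile. This is a contradiction.

Case (II): $q=4$. Let $C=2D$, and for $x\in\bigoplus_{\alpha<\lambda}T$ let
$N(x)=\{\alpha<\lambda:x_\alpha\notin C\}$. The coordinates of $x$ on $N(x)$, read in
order, are just the terms of its profile that lie outside $C$. In particular
$|N(a)|=|N(a+d)|$. Also $N(d)\neq\emp$, because the coordinates of $d$ generate $D$.

Every coordinate of $2d$ is in $C$, so $N(a+d)=N(a-d)$. As $a+d$ and $a-d$ have the same
profile, it follows that they agree at every $\alpha\in N(a+d)$. They do not agree at
any $\alpha\in N(d)$, since there $d_\alpha$ has order $4$. Hence $N(d)$ and $N(a+d)$
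are disjoint.

Now if $\alpha\in N(d)$, then $a_\alpha+d_\alpha\in C$ and $d_\alpha\notin C$, so
$\alpha\in N(a)$. And if $\alpha\notin N(d)$, then $\alpha\in N(a)$ if and only if
$\alpha\in N(a+d)$. Thus $N(a)$ is the disjoint union of $N(a+d)$ and $N(d)$, so that
$|N(a)|>|N(a+d)|$, a contradiction.
\end{proof}

In the following proof, the idea of recording whether an element can be divided by $k$
comes from \cite{LW}, where $k=2$.

\begin{theorem}\label{upper} Let $G$ be an abelian group, let $k\in\ben\setminus\{1\}$,
let $m<\omega$, and assume that $|B_k(G)|\leq\theta^{+m}$. There is a $\theta$-colouring
of $G$ such that every $X\subseteq G$ with $\Sigma_k(X)$ monochromatic has
$|X|\leq 2^m$.
\end{theorem}

\begin{proof} Every abelian group embeds in a divisible group, and every divisible group
is a direct sum of copies of $\beq$ and of Pr\"ufer groups (see \cite{F}). So we may
regard $G$ as a subgroup of $\bigoplus_{\alpha<\lambda}T$ for some ordinal $\lambda$,
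where $T=\beq\oplus(\beq/\bez)$. Let $\pi(g)$ be the profile of $g$. Since $T$ is
countable, $\pi$ takes only countably many values.

Let $\epsilon(g)=1$ if $g\in kG$, and $\epsilon(g)=0$ otherwise. (Here we mean division
in $G$, not in the larger group.) Let $B=B_k(G)$, and pick a $\theta$-colouring $\psi$
of $B$ as guaranteed by Corollary \ref{boolean}. Choose a representative of each coset
of $B$ in $G$, and write $r(g)$ for the representative of $g+B$. Define a
$\theta$-colouring $\gamma$ of $G$ by
$$\gamma(g)=\big(\pi(g),\epsilon(g),\psi(g-r(g))\big)\,.$$

Let $X$ be a nonempty subset of $G$ with $\Sigma_k(X)$ monochromatic with respect to
$\gamma$. Fix $x\in X$ and let $Y=X-x$. Since $k\geq 2$, we have
$kx+Y+Y\subseteq\Sigma_k(X)$.

We claim that $Y\subseteq B$. Let $d\in Y$. As $0\in Y$, the elements $kx$, $kx+d$, and
$kx+2d$ all lie in $\Sigma_k(X)$. They have the same profile, so $2d=0$ by Lemma
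\ref{profile}. Also $\epsilon(kx+d)=\epsilon(kx)=1$, so $d\in kG$. Thus $d\in B$, as
claimed.

It follows that $r$ takes the constant value $r(kx)$ on $kx+Y+Y$. Let $w=kx-r(kx)$. Then
$w\in B$ and $w+Y+Y$ is monochromatic with respect to $\psi$. Therefore
$|X|=|Y|\leq 2^m$.
\end{proof}

Note that $B_2(G)=\{0\}$ when $G$ has no element of order $4$. So the case $m=0$, $k=2$
of Theorem \ref{upper} contains the theorem of Leader and Williams.

\section{Finding sumsets in abelian groups}

The sets that we find will be essentially those of \cite[Proposition 7]{FSV}. The
saving comes from replacing the Erd\H os--Rado theorem by the following well known
consequence of the pigeonhole principle.

\begin{lemma}\label{box} Let $r\in\ben$, and for $1\leq i\leq r$ let $S_i$ be a set with
$|S_i|\geq\theta^{+i}$. For every $\theta$-colouring of $S_1\times\ldots\times S_r$ there
are sets $P_i\in[S_i]^2$ such that $P_1\times\ldots\times P_r$ is monochromatic.
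\end{lemma}

\begin{proof} We may assume that $|S_i|=\theta^{+i}$ for each $i$. The case $r=1$ is
immediate. Assume the result for $r$, and let $S_1\times\ldots\times S_{r+1}$ be
$\theta$-coloured. For each $s\in S_{r+1}$, pick sets $P_i^s\in[S_i]^2$ such that
$P_1^s\times\ldots\times P_r^s\times\{s\}$ is monochromatic. There are at most
$\theta^{+r}$ possibilities for these $r$ sets together with the colour. So two distinct
members of $S_{r+1}$ give the same sets and the same colour, and we let $P_{r+1}$ consist
of these two.
\end{proof}

\begin{theorem}\label{lower} Let $G$ be an abelian group, let $k,m\in\ben$, and assume that
$|B_k(G)|\geq\theta^{+m}$. For every $\theta$-colouring of $G$ there is some
$X\subseteq G$ with $|X|=2^m$ and $\Sigma_k(X)$ monochromatic.
\end{theorem}

\begin{proof} A basis of $B_k(G)$ over $\bez_2$ has at least $\theta^{+m}$ elements, so it
contains pairwise disjoint sets $S_1,\ldots,S_m$, each of size $\theta^{+m}$. Give
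$(s_1,\ldots,s_m)\in S_1\times\ldots\times S_m$ the colour of $s_1+\ldots+s_m$. By Lemma
\ref{box}, pick sets $P_i=\{p_i,q_i\}\in[S_i]^2$ such that $P_1+\ldots+P_m$ is
monochromatic.

Let $w=p_1+\ldots+p_m$, and let $Y$ be the subgroup generated by the elements $p_i+q_i$.
These are linearly independent, so $|Y|=2^m$. Moreover $w+Y=P_1+\ldots+P_m$. Since
$w\in kG$, we may pick $u\in G$ with $ku=w$. Let $X=u+Y$. Then $|X|=2^m$ and
$\Sigma_k(X)=w+Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] We have $m\geq 1$ and $2^{m-1}<n\leq 2^m$. If (b)
holds, then (a) follows from Theorem \ref{lower} by passing to a subset of $X$. If (b)
fails, then $|B_k(G)|\leq\theta^{+(m-1)}$, and Theorem \ref{upper} shows that (a) fails.
\end{proof}

Combining Theorem \ref{main} with Lemma \ref{zfour} gives the characterisations asked for
in \cite{FSV} and \cite{LW}.

\begin{corollary}\label{answers} Let $G$ be an abelian group.
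\begin{itemize}
\item[(1)] Every countable colouring of $G$ admits a set $X$ of size $2$ with $X+X$
monochromatic if and only if $G$ contains a direct sum of uncountably many copies of
$\bez_4$.
\item[(2)] Given $n\in\ben\setminus\{1\}$, every $\theta$-colouring of $G$ admits a set $X$
of size $n$ with $X+X$ monochromatic if and only if $G$ contains a direct sum of
$\theta^{+\lceil\log_2 n\rceil}$ copies of $\bez_4$.
\item[(3)] Every $\theta$-colouring of $G$ admits arbitrarily large finite sets $X$ with $X+X$
monochromatic if and only if $G$ contains a direct sum of $\theta^{+\omega}$ copies of
$\bez_4$.
\end{itemize}
\end{corollary}

By (3), the value $\beth_\omega$ in \cite{FSV} is sharp for countable colourings exactly when
$\beth_\omega=\aleph_\omega$. This holds under GCH. It does not follow from CH, which is
consistent with $2^{\aleph_1}>\aleph_\omega$.

It is suggested in \cite{FSV} that the characterisation might be in terms of $|G|$, $|G[2]|$,
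$|G[4]|$, and $|G/G[2]|$. These cardinals do not quite suffice: for infinite $\kappa$, all four
are equal to $\kappa$ both in $\bigoplus_{\alpha<\kappa}\bez_4$ and in
$\bigoplus_{\alpha<\kappa}(\bez_2\oplus\bez)$. The one that matters is $|G[4]/G[2]|$, since
doubling induces an isomorphism from $G[4]/G[2]$ onto $B_2(G)$.

Finally, let $G$ be the full product $\bez_4^{\,\ben}$, so that $|B_2(G)|=2^{\aleph_0}$. Then
$2^{\aleph_0}\leq\aleph_m$ if and only if $G$ has a countable colouring for which no $X$ of
size $2^m+1$ has $X+X$ monochromatic. In particular, CH is equivalent to the existence of a
countable colouring of this group for which no $X$ of size $3$ has $X+X$ monochromatic.

\section{Colourings of non-abelian groups}

We now write groups multiplicatively, and put $XX=\{xy:x,y\in X\}$. This set contains the
squares of the members of $X$, and their products in both orders. Both of our examples come
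from one construction.

\begin{definition} Given a group $H$, let $W(H)$ be the semidirect product of $H\times H$ by an
infinite cyclic group $\langle s\rangle$, where $s(a,b)s^{-1}=(b,a)$ for all $a,b\in H$.
\end{definition}

An extension of a torsion-free group by a torsion-free group is torsion-free. So if $H$ is
torsion-free, then so is $W(H)$.

\begin{lemma}\label{twist} Let $H$ be a group, let $I\subseteq H$, and let $g\in H$. There is a
set $X\subseteq W(H)$ with $|X|=|I|$ such that
$$XX=\{(a,b)s^2:a\in I\hbox{ and }b\in gIg^{-1}\}\,.$$
\end{lemma}

\begin{proof} Let $X=\{(ag^{-1},g)s:a\in I\}$. For $a,c\in I$ we have
$$(ag^{-1},g)s\cdot(cg^{-1},g)s=(ag^{-1},g)(g,cg^{-1})s^2=(a,gcg^{-1})s^2\,.$$
As $a$ and $c$ range independently over $I$, this gives the required set.
\end{proof}

So all we need is a monochromatic rectangle in $H\times H$ whose two sides are conjugate.

\begin{theorem}\label{soluble} For every infinite cardinal $\theta$ there is a torsion-free
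soluble group, of derived length at most $3$, every $\theta$-colouring of which admits
arbitrarily large finite sets $X$ with $XX$ monochromatic.
\end{theorem}

\begin{proof} Let $L$ be an ordered field of size $\theta^{+\omega}$ (for example, a purely
transcendental extension of $\beq$, suitably ordered). Let $A$ be the group of all maps
$t\mapsto at+b$ on $L$, with $a,b\in L$ and $a>0$. Then $A$ is metabelian, and it is
torsion-free because its members preserve the order of $L$. Any two-element subset of $L$ can be
mapped onto any other by a member of $A$. Let $H$ be the restricted direct product of countably
many copies of $A$. Then $W(H)$ is torsion-free, and has derived length at most $3$.

For $p\in L$, let $\delta_p\in A$ be the map $t\mapsto 2t-p$. This is the unique member of $A$
with slope $2$ and fixed point $p$. Hence the $\delta_p$ are distinct, and
$g\delta_pg^{-1}=\delta_{g(p)}$ for every $g\in A$.

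Let a $\theta$-colouring of $W(H)$ and $m\in\ben$ be given. For
$\vec p=(p_1,\ldots,p_m)\in L^m$, let
$$\delta(\vec p\,)=(\delta_{p_1},\ldots,\delta_{p_m},1,1,\ldots)\in H\,.$$
Give $(\vec p,\vec q\,)\in L^{2m}$ the colour of $\big(\delta(\vec p\,),\delta(\vec q\,)\big)s^2$.
By Lemma \ref{box} with $r=2m$, pick $P_1,\ldots,P_m,Q_1,\ldots,Q_m\in[L]^2$ such that
$P\times Q$ is monochromatic, where $P=P_1\times\ldots\times P_m$ and
$Q=Q_1\times\ldots\times Q_m$.

For $1\leq i\leq m$ pick $g_i\in A$ with $g_i[P_i]=Q_i$, and let $g=(g_1,\ldots,g_m,1,1,\ldots)$.
Let $I=\delta[P]$. Then $|I|=2^m$ and $gIg^{-1}=\delta[Q]$. So Lemma \ref{twist} provides a set
$X$ of size $2^m$ with $XX$ monochromatic.
\end{proof}

If we give up solubility, we can make $X$ infinite. We use the Erd\H os--Rado theorem \cite{ER}
in the following form: if $\kappa=(2^\theta)^+$, then for every $\theta$-colouring of
$[\kappa]^2$ there is some $Z\subseteq\kappa$ with $|Z|=\theta^+$ and $[Z]^2$ monochromatic.

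\begin{theorem}\label{infinite} For every infinite cardinal $\theta$ there is a torsion-free
group every $\theta$-colouring of which admits a set $X$ of size $\theta$ with $XX$
monochromatic.
\end{theorem}

\begin{proof} Let $\kappa=(2^\theta)^+$. Let $A$ be the free abelian group with basis
$\langle e_\alpha\rangle_{\alpha<\kappa}$, and let $F$ be the free group with one generator
$g_\sigma$ for each permutation $\sigma$ of $\kappa$. Let $H$ be the semidirect product of $A$ by
$F$ in which $g_\sigma e_\alpha g_\sigma^{-1}=e_{\sigma(\alpha)}$. Then $H$ is torsion-free, and
hence so is $W(H)$.

Let $W(H)$ be $\theta$-coloured. For $\alpha<\beta<\kappa$, give $\{\alpha,\beta\}$ the colour of
$(e_\alpha,e_\beta)s^2$. Pick $Z\subseteq\kappa$ with $|Z|=\theta^+$ and $[Z]^2$ monochromatic.
Let $P$ consist of the first $\theta$ elements of $Z$, and let $Q$ consist of the next $\theta$.
Every member of $P$ is less than every member of $Q$, so
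$\{(e_\alpha,e_\beta)s^2:\alpha\in P\hbox{ and }\beta\in Q\}$ is monochromatic.

Since $P$ and $Q$ are disjoint and have the same size, some permutation $\sigma$ of $\kappa$
interchanges them. Now apply Lemma \ref{twist} with $I=\{e_\alpha:\alpha\in P\}$ and
$g=g_\sigma$.
\end{proof}

We do not know whether the conclusions of these two theorems can be had in a single group, or
whether the derived length in Theorem \ref{soluble} can be lowered.

\begin{question} Is there a soluble group every countable colouring of which admits an infinite
set $X$ with $XX$ monochromatic?
\end{question}

\begin{question} Does every torsion-free metabelian group have a countable colouring for which no
set $X$ of size $2$ has $XX$ monochromatic?
\end{question}

\end{document}
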